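\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newcommand{\R}{\mathbb{R}}

\title[The Dirichlet problem for isometric embeddings]{The Dirichlet Problem for Isometric Embeddings of Positively Curved Discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A. Pogorelov and S.-T. Yau asked when a positively curved disc can be isometrically embedded into $\R^3$ with its boundary on a given complete surface $\Sigma$. We show that a disc with Gauss curvature at least $K_0>0$ and boundary curvature at least $k_0>0$ admits such an embedding, smooth up to the boundary, whenever the principal curvatures of $\Sigma$ lie in a compact subset of $(-k_0,\sqrt{K_0+k_0^2})$. The upper bound is optimal for all $K_0$ and $k_0$. We also solve the problem for every ovaloid $\Sigma$ with Gauss curvature less than $K_0$. Finally, we answer a question of J. Hong on discs with concave boundary in the negative.
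\end{abstract}
\maketitle

\section{Introduction}
The realisation of abstract surfaces in $\R^3$ is one of the oldest themes of differential geometry. For closed surfaces of positive curvature, it is well understood. Answering a question of H. Weyl, L. Nirenberg and A. Pogorelov proved that each smooth positively curved metric on the sphere is induced by a convex surface, see \cite{nirenberg,pogorelov}.

Surfaces with boundary behave differently. Let $h$ be a smooth metric on the closed unit disc $\bar D$ with Gauss curvature $K_h>0$. By an example of M. Gromov, $(\bar D,h)$ need not admit any isometric immersion of class $C^2$, see \cite{gromov}. If it admits one, then it can be bent, and one is led to impose a boundary condition. The following question goes back to A. Pogorelov, see \cite{pogorelov}, and is called the Dirichlet problem by S.-T. Yau, see \cite{yau}. We follow the formulation in the ICM address of J. Hong, see \cite{hongicm}.
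\begin{quote}
\emph{Given $(\bar D,h)$ and a complete smooth surface $\Sigma$ in $\R^3$, is there an isometric embedding $F:\bar D\to\R^3$ with $F(\partial D)\subset\Sigma$?}
\end{quote}

Most of what is known concerns the case where $\Sigma$ is a plane. Let $k_h$ be the geodesic curvature of $\partial D$. If $k_h\geq0$, A. Pogorelov found a Lipschitz solution which is smooth in the interior, see \cite{pogorelov}. If $k_h>0$, P. Delano\"e obtained smoothness up to the boundary in the presence of a subsolution, see \cite{delanoe}, and J. Hong removed this assumption, see \cite{hong}. The case $k_h<0$ is listed as open in \cite{hongicm}.

Curved surfaces $\Sigma$ were considered by V. Fomenko, who constructed solutions for a certain class of metrics, see \cite{fomenko}.\footnote{We know this work, which predates \cite{yau,hongicm}, only from its abstract.} More recently, T. Koerber solved the problem for the unit sphere and discs with $k_h=1$, see \cite{koerber}. His solutions meet the sphere orthogonally.

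In this paper, we treat arbitrary surfaces $\Sigma$ subject only to curvature bounds. Given a unit normal $N$ of $\Sigma$, the principal curvatures $\kappa_1\leq\kappa_2$ are the eigenvalues of $dN$. They are positive for a sphere with its outward normal. We fix a unit tangent field $T$ of $\partial D$.

\begin{thm}\label{main}
Let $h$ be a smooth metric on $\bar D$ with $K_h\geq K_0>0$ and $k_h\geq k_0>0$. Let $\Sigma$ be a complete smooth surface immersed in $\R^3$ with unit normal $N$. Suppose that
\begin{enumerate}
\item[(i)] $-k_0<\inf\kappa_1$ and $\sup\kappa_2<\sqrt{K_0+k_0^2}$, or
\item[(ii)] $\Sigma$ is closed and convex, $N$ points outwards and $0<K_\Sigma<K_0$.
\end{enumerate}
Then, for all $p\in\partial D$, $q\in\Sigma$ and unit vectors $v\in T_q\Sigma$, there is an isometric embedding $F\in C^\infty(\bar D,\R^3)$ of $h$ with
$$F(\partial D)\subset\Sigma,\qquad F(p)=q,\qquad dF_p(T)=v.$$
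Its image is a normal graph over a convex disc in $\Sigma$.
\end{thm}

In particular, a positively curved disc with $k_h>1$ can be placed on \emph{every} complete surface with $|\kappa_1|,|\kappa_2|\leq1$. No convexity or symmetry of $\Sigma$ is needed. The next result shows that the hypotheses cannot be relaxed.

\begin{thm}\label{sharp}
\begin{enumerate}
\item[(a)] Let $K_0,k_0>0$. The spherical cap with $K_h=K_0$ and $k_h=k_0$ has no isometric immersion of class $C^2$ with boundary on a sphere of radius less than $(K_0+k_0^2)^{-1/2}$.
\item[(b)] There is a disc contained in a smooth closed convex surface, with $K_h>0$, $k_h<0$ and $\int_{\partial D}|k_h|<2\pi$, which has no isometric embedding of class $C^2$ with planar boundary.
\end{enumerate}
\end{thm}

By (a), the upper bound in (i) is optimal for every pair $(K_0,k_0)$. Letting $K_0\to0$, we see that $\sup|\kappa_i|<k_0$ is the best bound on $|\kappa_i|$ in terms of $k_0$ alone. Letting $k_0\to0$, we see that (ii) is the best bound on $K_\Sigma$ in terms of $K_0$ alone. Part (b) shows that the case left open in \cite{hongicm} is not solvable in general, even under the necessary integral condition identified there. We make no claim about uniqueness in Theorem \ref{main}.

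Our starting point is the key observation of \cite{koerber} that the geodesic curvature of $\partial D$ governs the contact angle, so that this angle need not be prescribed. Let $w$ and $s$ be the cosine and sine of the contact angle, $A>0$ the second fundamental form of $F$ and $\kappa$ the normal curvature of $\Sigma$ along the boundary curve. Then
\begin{equation}\label{key}
w\,A(T,T)=\kappa+k_h\,s.
\end{equation}
The setting of \cite{koerber} is the borderline case $\kappa=-k_h$ of (i), where $w\geq0$ forces $w=0$. We show that for $\kappa>-k_h$ the same relation keeps the contact angle \emph{away} from $\pi/2$. As in \cite{koerber}, we then use a continuity argument and bound the mean curvature by combining the interior estimate of H. Weyl with an analysis of the boundary.

The linear theory in \cite{koerber} relies on the rotations of the sphere, and the curvature estimate on the fact that $\partial D$ is a line of curvature. Neither is available here. We keep $h$ fixed, dilate $\Sigma$ to its tangent plane and replace openness by a degree argument in the spirit of S. Smale, see \cite{smale}. The optimal constant comes from a barrier modelled on a spherical cap which spans a great circle of the unit sphere. The second-order boundary estimates adapt ideas of L. Caffarelli, L. Nirenberg and J. Spruck, see \cite{cns}, and of N. Trudinger, see \cite{trudinger}.

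In Section 2, we introduce the solution space and construct the barrier. Section 3 deals with the linearised problem and Section 4 with the a-priori estimates. Theorem \ref{main} is proved in Section 5 and Theorem \ref{sharp} in the two appendices.

\section{First properties of the solution space}
We write $K=K_h$ and $k=k_h$. We denote the outward co-normal of $\partial D$ by $\mu$, the length of $\partial D$ by $\ell$ and the distance to $\partial D$ by $r$. Covariant derivatives, traces and determinants on $\bar D$ refer to $h$.

Rescaling $h$ and $\Sigma$ simultaneously, we may assume in case (i) that
$$k_0<1,\qquad \kappa_2\leq1,\qquad K_0>a^2,\quad\text{where }a=\sqrt{1-k_0^2},$$
and in case (ii) that $K_\Sigma\leq1<K_0$. F. Hang and X. Wang proved that $K\geq K_0$ and $k\geq k_0$ imply $\ell\leq2\pi(K_0+k_0^2)^{-1/2}$, see \cite[Theorem 4]{hangwang}. Hence, in both cases,
$$\ell<2\pi.$$

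We shall use the classical inequality of A. Schur. If $\gamma:[0,\tau]\to\R^3$ is a unit speed curve of class $C^{1,1}$ with $|\gamma''|\leq1$ and $\tau\leq2\pi$, then
\begin{equation}\label{schur}
|\gamma(\tau)-\gamma(0)|\geq2\sin(\tau/2).
\end{equation}
It follows by integrating $\gamma'(\xi)\cdot\gamma'(\tau/2)\geq\cos(\xi-\tau/2)$.

The injectivity radius of $\Sigma$ is at least $\pi$. In case (i), this holds because $K_\Sigma\leq1$ and because \eqref{schur} excludes geodesic loops shorter than $2\pi$. In case (ii), it is the theorem of W. Klingenberg on spheres with $0<K_\Sigma\leq1$, see \cite{klingenberg}.

Next, we define the barrier $\psi$. The standard comparison theorem for the distance to the boundary gives $r\leq K_0^{-1/2}\arctan(K_0^{1/2}/k_0)<1/k_0$. In case (i), it follows that $\theta=\arccos k_0-ar$ takes values in $(0,\pi/2)$, and we set
$$b(r)=\frac{1+k_0^2-2k_0\cos\theta}{2a^2},\qquad\psi=\sqrt{2b(r)}-1.$$
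Then $b'=-a^{-1}k_0\sin\theta$, $b''=k_0\cos\theta$, and $\partial_\mu\psi=k_0$ on $\partial D$. In case (ii), we set $\psi=0$. In both cases, $-1<\psi\leq0$, and $\psi$ is smooth near $\partial D$ and vanishes on $\partial D$.

After a rigid motion, $q=0$, $v=\mathbf e_1$ and $N(q)=\mathbf e_3$, where $\mathbf e_1,\mathbf e_2,\mathbf e_3$ is the standard basis. In $T_q\Sigma=\R^2$, let $B=\{|y|<\pi\}$ and $B'=\{|y|\leq\ell/2\}$. Let $J=[\min\psi,1/k_0]$. There is an open interval $I\supset J$ such that $1+tz\kappa_i>0$ on $\Sigma$ for all $z\in I$ and $t\in[0,1]$. Consequently,
$$E_t(y,z)=t^{-1}\exp_q(ty)+z\,N(\exp_q(ty)),\qquad E_0(y,z)=(y,z),$$
defines a smooth family of local diffeomorphisms $E_t:B\times I\to\R^3$, $t\in[0,1]$.

We equip $B\times I$ with the flat metric $\bar g$ pulled back by $E_t$ and identify its tangent spaces with $\R^3$. The gradient of $z$ is $N$. Let $S=\bar\nabla^2z$ and $P=\bar\nabla^3z$. These tensors are symmetric, the eigenvalues of $S$ are $0$ and $t\kappa_i/(1+tz\kappa_i)$, and differentiating $|N|^2=1$ gives
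\begin{equation}\label{eikonal}
S(N,\cdot)=0,\qquad P(N,N,\cdot)=0.
\end{equation}

Let $G=(\phi,u):\bar D\to B\times I$ be such that $F=E_t\circ G$ is an isometric immersion. Let $\nu$ be the unit normal determined by the orientation of $\bar D$. We define
$$A=d\nu\cdot dF,\qquad H=\operatorname{tr}A,\qquad w=\nu\cdot N,$$
so that $\nabla^2F=-A\nu$. We suppress $dF$ when inserting tangent vectors into $S$ and $P$. There holds $N=dF(\nabla u)+w\nu$, hence $w^2+|\nabla u|^2=1$, and
\begin{equation}\label{structure}
\nabla^2u=S-wA,\qquad dw=A(\nabla u,\cdot)+S(\nu,\cdot).
\end{equation}
The Gauss equation $\det A=K$ becomes
\begin{equation}\label{darboux}
\det(S-\nabla^2u)=K(1-|\nabla u|^2).
\end{equation}
If $u=0$ on $\partial D$, then $\nabla^2u(T,T)=k\,\partial_\mu u$. With $s=-\partial_\mu u$, we obtain \eqref{key} in the form
\begin{equation}\label{boundary}
w\,A(T,T)=S(T,T)+ks,\qquad w^2+s^2=1\qquad\text{on }\partial D.
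\end{equation}

Fix $\alpha\in(0,1)$. The \emph{solution space} $\mathcal S$ consists of all $(t,G)\in[0,1]\times C^{3,\alpha}(\bar D,B\times I)$ such that $E_t\circ G$ is an isometric immersion and
\begin{align}
&A>0\text{ and }w>0\text{ on }\bar D,\label{S1}\\
&u=0\text{ on }\partial D,\qquad\phi(p)=0,\qquad\partial_T\phi(p)=\mathbf e_1,\label{S2}\\
&u>\psi\text{ in }D,\qquad\partial_\mu u<\partial_\mu\psi\text{ on }\partial D.\label{S3}
\end{align}

\begin{lem}\label{range}
If $(t,G)\in\mathcal S$, then $G(\bar D)\subset B'\times J$ and $G$ is smooth on $\bar D$.
\end{lem}
\begin{proof}
Since $|\nabla u|\leq1$, we have $\psi\leq u\leq r<1/k_0$. By the Gauss lemma, $|y|$ is $1$-Lipschitz on $B\times\{0\}$, so $|\phi|\leq\ell/2$ on $\partial D$. As $w>0$, the map $\phi$ is a local diffeomorphism, and $|\phi|$ has no interior maximum. Thus $\phi(\bar D)\subset B'$.

If $G\in C^{n,\alpha}$ with $n\geq3$, then the pull-back of $S$ is of class $C^{n-1,\alpha}$. Equation \eqref{darboux} is elliptic by \eqref{S1}, and Schauder theory gives $u\in C^{n+1,\alpha}$. Then $A\in C^{n-1,\alpha}$ by \eqref{structure}, and $\nabla^2F=-A\nu$ shows that $G\in C^{n+1,\alpha}$.
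\end{proof}

Condition \eqref{S3} is $C^1$-open among functions that vanish on $\partial D$. The next lemma shows that it is also closed.

\begin{lem}\label{barrier}
Suppose that $E_t\circ G$ is a smooth isometric immersion satisfying \eqref{S1}, \eqref{S2} and $u\geq\psi$. Then \eqref{S3} holds.
\end{lem}
\begin{proof}
Otherwise, there is a point $x\in\bar D$ at which $u=\psi$ and, if $x\in\partial D$, also $\nabla u=\nabla\psi$. Note that a non-negative $C^2$-function which vanishes to first order at $x$ has non-negative Hessian there, even if $x\in\partial D$.

In case (ii), we get $u=0$, $w=1$ and $\nabla^2u\geq0$ at $x$. By \eqref{structure}, $0<A\leq S$. Hence $K\leq t^2K_\Sigma<K_0$, a contradiction.

In case (i), let $\rho=\frac12(1+u)^2\geq b(r)$. As $b'<0$, the function $\tilde r=b^{-1}(\rho)$ is smooth near $x$ and touches $r$ from below. Since $K\geq a^2$ and $k\geq k_0$, the Hessian comparison theorem, which holds in the sense of support functions, gives
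$$|\nabla\tilde r|=1,\qquad\nabla^2\tilde r\leq-a\cot\theta\,(h-d\tilde r^2)$$
at $x$. Therefore $|\nabla\rho|=a^{-1}k_0\sin\theta$ and $\nabla^2\rho\geq k_0\cos\theta\,h$ at $x$. In particular,
$$(1+u)\,w=\sqrt{2\rho-|\nabla\rho|^2}=a^{-1}(1-k_0\cos\theta).$$
On the other hand, $t\kappa_2\leq1$ implies $(1+z)S\leq\bar g-dz^2$. Thus, at $x$,
$$k_0\cos\theta\,h\leq\nabla^2\rho=du^2+(1+u)(S-wA)\leq h-a^{-1}(1-k_0\cos\theta)A.$$
We conclude that $0<A\leq ah$ and $K\leq a^2<K_0$, which is again impossible.
\end{proof}

\section{Local structure of the solution space}
In this section, we describe $\mathcal S$ as an open part of the zero set of a smooth map and study the differential of this map. We write $(A^{ij})$ for the inverse of $(A_{ij})$ and
$$L=A^{ij}\nabla_i\nabla_j.$$

\subsection{The space of isometric immersions}
Let $\mathcal M\subset C^{3,\alpha}(\bar D,\R^3)$ be the set of isometric immersions of $h$ with $A>0$. No boundary condition is imposed.

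\begin{lem}\label{manifold}
There is an open subset $\mathcal M_*\subset\mathcal M$ which contains all smooth elements of $\mathcal M$ and is a smooth Banach manifold. Its inclusion into $C^{3,\alpha}(\bar D,\R^3)$ is smooth and identifies each tangent space with a closed subspace.
\end{lem}
\begin{proof}
The positive definite symmetric tensors $A$ of class $C^{1,\alpha}$ with $\det A=K$ are parametrised by their trace-free parts and form a Banach manifold. Its tangent space at $A$ consists of the tensors $\dot A$ with $A^{ij}\dot A_{ij}=0$. The Codazzi operator $\mathcal C(A)=d^\nabla A$ is a smooth map from this manifold to $C^{0,\alpha}(\bar D,\R^2)$.

Suppose that $A$ is smooth, and let $\zeta:\bar D\to\bar D$ be a conformal coordinate for the metric $A$. Then $\dot A=\operatorname{Re}(f\,d\zeta^2)$. The connections of $h$ and $A$ differ by a smooth tensor. Hence, up to an invertible smooth factor,
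$$d\mathcal C(\dot A)=\partial_{\bar\zeta}f+a_1f+a_2\bar f$$
with smooth $a_1,a_2$. Let $\mathcal T:C^{0,\alpha}\to C^{1,\alpha}$ be the Cauchy--Pompeiu operator, a right inverse of $\partial_{\bar\zeta}$. The map $f\mapsto f+\mathcal T(a_1f+a_2\bar f)$ is a compact perturbation of the identity of $C^{1,\alpha}$. It is injective by the similarity principle, see \cite[Chapter III]{vekua}, and therefore invertible. Thus $d\mathcal C$ has a bounded right inverse. This is an open condition, and where it holds, $\mathcal C^{-1}(0)$ is a Banach manifold.

By Bonnet's theorem, assigning to $F$ the tensor $A$ together with its adapted frame and position at the centre of $D$ is a bijection $\mathcal M\to\mathcal C^{-1}(0)\times SO(3)\times\R^3$. It is the restriction of a smooth map on an open subset of $C^{3,\alpha}$. Conversely, along each radius the frame solves a linear ordinary differential equation whose coefficients are affine in $A$. It therefore depends smoothly on the data as an element of $C^0$. Repeated use of the Gauss--Weingarten equations improves this to $C^{2,\alpha}$, so $F\in C^{3,\alpha}$ depends smoothly on the data as well. The assertions follow.
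\end{proof}

\subsection{The linearised problem}
The map $(t,G)\mapsto(t,E_t\circ G)$ is a local diffeomorphism in the $C^{3,\alpha}$-topology. Hence
$$\mathcal X=\{(t,G)\in[0,1]\times C^{3,\alpha}(\bar D,B\times I):E_t\circ G\in\mathcal M_*\}$$
is a Banach manifold with boundary, modelled on $[0,1]\times\mathcal M_*$. Let $Y=C^{3,\alpha}(\partial D)\times\R^3$ and
$$\Psi:\mathcal X\to Y,\qquad\Psi(t,G)=\big(u|_{\partial D},\ \phi(p),\ \partial_T\phi(p)\cdot\mathbf e_2\big).$$
If $\Psi(t,G)=0$, then $\partial_T\phi(p)=\pm\mathbf e_1$. In view of Lemma \ref{range}, $\mathcal S$ is thus a relatively open subset of $\Psi^{-1}(0)$. We denote by $\Psi'$ the differential of $\Psi$ at fixed $t$.

\begin{lem}\label{fredholm}
At every point of $\mathcal S$, the operator $\Psi'$ has finite-dimensional kernel and closed range.
\end{lem}
\begin{proof}
Consider a tangent vector, and mark the induced variations by a dot. Differentiating the first equation in \eqref{structure}, we find
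$$w\dot A=-\nabla^2\dot u+Q(\dot F,d\dot F),$$
where $Q$ is linear with smooth coefficients. Since $A^{ij}\dot A_{ij}=0$, we have $L\dot u=A^{ij}Q_{ij}$. The Schauder estimates give
$$|\dot u|_{C^{3,\alpha}(\bar D)}+|\dot A|_{C^{1,\alpha}(\bar D)}\leq C\big(|\dot u|_{C^{3,\alpha}(\partial D)}+|\dot F|_{C^{2,\alpha}(\bar D)}\big).$$
As $\nabla^2\dot F=-\dot A\nu-A\dot\nu$, the norm $|\dot F|_{C^{3,\alpha}(\bar D)}$ obeys the same bound. The claim follows because $C^{3,\alpha}$ embeds compactly into $C^{2,\alpha}$.
\end{proof}

\subsection{The planar problem}
We use the theorem of J. Hong that a smooth metric on $\bar D$ with $K>0$ and $k>0$ has an isometric embedding in $C^\infty(\bar D,\R^3)$ with planar boundary, see \cite{hong} and \cite[Theorem 5]{hongicm}.

\begin{prop}\label{plane}
The space $\mathcal S$ contains exactly one point with $t=0$. At this point, $\Psi'$ is an isomorphism.
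\end{prop}
\begin{proof}
For $t=0$, we have $G=F$ and $S=0$. Take Hong's embedding with boundary in $\{z=0\}$. By \eqref{boundary}, neither $w$ nor $s$ vanishes on $\partial D$. Reflecting in a horizontal and in a vertical plane if necessary, we arrange that $s>0$ and $A>0$. Then $w>0$ on $\partial D$.

By \eqref{structure}, each critical point of $u$ is a non-degenerate extremum. The Poincar\'e--Hopf theorem shows that there is only one. It is the maximum of $u$, and $w=1$ there. Since $dw=A(\nabla u,\cdot)$, the function $w$ has no other critical point. Hence $u>0$ in $D$ and $w>0$ on $\bar D$. A horizontal motion achieves \eqref{S2}, and the image then lies in $B'\times J$ as in Lemma \ref{range}. This proves existence.

For every solution, $-\nabla^2u>0$. The difference of the heights of two solutions therefore satisfies, by \eqref{darboux}, a linear elliptic equation without zeroth-order term, and so it vanishes. Now $u$ determines $w$ and $A=-w^{-1}\nabla^2u$. Together with \eqref{S2}, it also determines the position and the adapted frame at $p$. This proves uniqueness. In the same way, an element of the kernel of $\Psi'$ has $\dot u=0$ and $\dot A=0$ and fixes the position and frame at $p$. Hence $\Psi'$ is injective.

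Finally, let $f\in C^{3,\alpha}(\partial D)$. By the implicit function theorem, \eqref{darboux} has a smooth family of solutions $u_\epsilon\in C^{3,\alpha}$ with $u_0=u$ and boundary values $\epsilon f$. Let $w_\epsilon=(1-|\nabla u_\epsilon|^2)^{1/2}$ and $A_\epsilon=-w_\epsilon^{-1}\nabla^2u_\epsilon$. Then $\det A_\epsilon=K$. In an orthonormal frame which diagonalises $A_\epsilon$ at a point, the Ricci identity gives
$$\nabla_2(A_\epsilon)_{11}-\nabla_1(A_\epsilon)_{12}=w_\epsilon^{-3}\big(Kw_\epsilon^2-\det\nabla^2u_\epsilon\big)\nabla_2u_\epsilon=0,$$
and likewise with the indices exchanged. So $A_\epsilon$ is the second fundamental form of a smooth curve $F_\epsilon\in\mathcal M_*$ through $F$. The unit vector $dF_\epsilon(\nabla u_\epsilon)+w_\epsilon\nu_\epsilon$ has vanishing derivative on $\bar D$. After rigid motions depending smoothly on $\epsilon$, the height of $F_\epsilon$ is thus $u_\epsilon$. This yields a tangent vector with $\dot u=f$ on $\partial D$. Its remaining three components under $\Psi'$ can be changed at will by horizontal motions.
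\end{proof}

\section{Compactness of the solution space}
Throughout this section, $(t,G)\in\mathcal S$. The positive constants $c$ and $C$ do not depend on $(t,G)$. By Lemma \ref{range}, the tensor $S$ and all of its ambient derivatives are uniformly bounded along $G$.

\subsection{An angle estimate}
\begin{lem}\label{angle}
There holds $w\geq c$ on $\bar D$.
\end{lem}
\begin{proof}
The Codazzi equations give $A^{ij}\nabla_jA_{il}=\nabla_l\log K$. Differentiating \eqref{structure}, we therefore obtain
\begin{equation}\label{Lw}
\begin{aligned}
Lu&=A^{ij}S_{ij}-2w,\\
Lw&=\langle\nabla\log K,\nabla u\rangle+2\operatorname{tr}S-2S(\nu,\nu)-wH+A^{ij}P(\nu,e_i,e_j).
\end{aligned}
\end{equation}
Let $\lambda\geq2$ be a large constant and let $x\in\bar D$ be a minimum point of
$$f=\log w-\lambda u.$$
As $u$ is bounded, it suffices to show that $w(x)>1/\lambda$. Suppose that $w(x)\leq1/\lambda$. All constants below are independent of $\lambda$.

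At $x$, we have $|\nabla u|^2\geq3/4$. Choose an orthonormal frame with $e_1=\nabla u/|\nabla u|$. Then $|dF(e_1)-N|\leq Cw$, so \eqref{eikonal} implies
\begin{equation}\label{small}
|S(e_1,\cdot)|+|P(e_1,e_1,\cdot)|\leq Cw.
\end{equation}
Moreover,
\begin{equation}\label{gradf}
w\nabla_1f=(A_{11}-\lambda w)|\nabla u|+S(\nu,e_1),\qquad w\nabla_2f=A_{12}|\nabla u|+S(\nu,e_2).
\end{equation}
If $x\in\partial D$, then $e_2=\pm T$. Thus $\nabla_2f=0$ wherever $x$ lies, and $|A_{12}|\leq C$.

Assume first that $x\in\partial D$. By \eqref{S3}, $s>-k_0>-1$ in case (i) and $s>0$ in case (ii). For large $\lambda$, it follows that $s=\sqrt{1-w^2}$ and $e_1=-\mu$. Since $\inf\kappa_1>-k_0$, the identity \eqref{boundary} yields
$$wA_{22}\geq\min\{\inf\kappa_1,0\}+k_0\sqrt{1-\lambda^{-2}}\geq c$$
for large $\lambda$. Hence $A_{11}=(K+A_{12}^2)/A_{22}\leq Cw$. As $e_1$ points inwards, \eqref{small} and \eqref{gradf} give $0\leq\nabla_1f\leq C-\lambda|\nabla u|$. This is false for large $\lambda$.

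Now assume that $x\in D$. Then $\nabla_1f=0$, so $|A_{11}-\lambda w|\leq Cw$. For large $\lambda$, we get $w\leq A_{11}\leq2\lambda w\leq2$. From
$$A^{11}=\frac{K+A_{12}^2}{KA_{11}},\qquad A^{12}=-\frac{A_{12}}K,\qquad A^{22}=\frac{A_{11}}K,$$
we infer that $(2\lambda w)^{-1}\leq A^{11}\leq C/w$ and $|A^{12}|+A^{22}\leq C$. By \eqref{Lw} and \eqref{small}, $Lw\leq C$ and $|Lu|\leq C$. Using $\nabla w=\lambda w\nabla u$ and $\lambda w\leq1$, we arrive at
$$0\leq wLf=Lw-\lambda^2wA^{11}|\nabla u|^2-\lambda wLu\leq C-\tfrac38\lambda.$$
This is also false for large $\lambda$.
\end{proof}

\subsection{A curvature estimate}
Fix a collar $U=\{r\leq\delta\}$, $\delta\leq1/4$, on which $r$ is smooth. We extend $T$, $\mu$ and $k$ to $U$ by parallel transport along the normal geodesics, and consider the functions
$$\partial_Tu=N\cdot dF(T),\qquad\chi=S(T,T)-k\,N\cdot dF(\mu).$$
On $\partial D$, the first one vanishes, while $\chi=wA(T,T)$ by \eqref{boundary}.

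\begin{lem}\label{normal}
Let $\Phi$ be one of $\partial_Tu$, $-\partial_Tu$ and $\chi$. If $\Phi|_{\partial D}$ attains its minimum at $x$, then $\partial_\mu\Phi(x)\leq C$.
\end{lem}
\begin{proof}
Note that $\operatorname{tr}A^{-1}=H/K$ and $H\geq2\sqrt{K_0}$. For $X\in\{T,\mu\}$, the Gauss--Weingarten and Codazzi equations give
\begin{align*}
\nabla_i(dF(X))&=-A(e_i,X)\nu+dF(\nabla_iX),\\
L(dF(X))&=-(\partial_X\log K+2\operatorname{div}X)\nu-dF(AX)+A^{ij}dF(\nabla_i\nabla_jX).
\end{align*}
Hence $|L(dF(X))|$ and $A^{ij}\nabla_i(dF(X))\cdot\nabla_j(dF(X))$ are bounded by $CH$. Also, $LF=-2\nu$. Now $\Phi$ is a smooth function of $t$, the point of $U$, $G$, $dF(T)$ and $dF(\mu)$, and these range over a fixed compact set. By the chain rule and the Cauchy--Schwarz inequality, $|L\Phi|\leq CH$.

On $U$, we have $\nabla^2r\leq-k_0(h-dr^2)$. Thus $\nabla^2(r-r^2)\leq-ch$ and $L(r-r^2)\leq-cH$. For a uniform constant $C_1$, the function $\Phi-\Phi(x)+C_1(r-r^2)$ is therefore a supersolution of $L$ which is non-negative on $\partial U$. It is then non-negative on $U$ and vanishes at $x$, so $\partial_\mu\Phi(x)\leq C_1$.
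\end{proof}

\begin{lem}\label{curvature}
There holds $ch\leq A\leq Ch$ on $\bar D$.
\end{lem}
\begin{proof}
As $\det A=K$, it is enough to bound $H$ from above. We have $\partial_\mu\partial_Tu=S(\mu,T)-wA(\mu,T)$. Lemmas \ref{angle} and \ref{normal} show that $|A(\mu,T)|\leq C$ on $\partial D$.

Following the idea of \cite{trudinger}, we consider a minimum point $x$ of $\chi|_{\partial D}$. There,
$$C\geq\partial_\mu\chi=P(\mu,T,T)-2A(\mu,T)S(\nu,T)-kS(\mu,\mu)+kwA(\mu,\mu).$$
Hence $A(\mu,\mu)\leq C$ and $\chi\geq wK/A(\mu,\mu)\geq c$ at $x$. By the choice of $x$, we have $\chi\geq c$ on all of $\partial D$. Since $\chi$ is bounded by its definition, $c\leq A(T,T)\leq C$ on $\partial D$. The Gauss equation now bounds $A(\mu,\mu)$, and thus $H$, on $\partial D$.

At an interior maximum of $H$, Weyl's inequality $H^2\leq4K-K^{-1}\Delta K$ holds, see \cite[Chapter 9]{hanhong} or the proof of \cite[Lemma 4.2]{koerber}. This completes the proof.
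\end{proof}

\subsection{Estimates of higher order}
\begin{prop}\label{compact}
The space $\mathcal S$ is compact.
\end{prop}
\begin{proof}
By Lemma \ref{curvature}, $G$ is bounded in $C^2$. In the Euclidean coordinates of $\bar D$, equation \eqref{darboux} prescribes the determinant of a matrix $M_{ij}-\partial_i\partial_ju=wA_{ij}$. Here, $M_{ij}$ and the prescribed value are bounded in $C^1$, and the eigenvalues of $wA$ lie in $[c,C]$. Differentiating, we see that $A^{ij}\partial_i\partial_j(Xu)$ is bounded if $X$ is $\partial_1$, $\partial_2$ or $\partial_\varphi=x_1\partial_2-x_2\partial_1$. Moreover, $\partial_\varphi u=0$ on $\partial D$.

In two variables, solutions of uniformly elliptic linear equations with bounded coefficients and bounded right-hand side satisfy $C^{1,\beta}$-estimates for some $\beta>0$. These hold in the interior and, for zero boundary values, up to the boundary, see \cite{nirenberg2} and \cite[Section 12.2]{gt}. We obtain interior $C^{2,\beta}$-bounds for $u$ and a global $C^{1,\beta}$-bound for $\partial_\varphi u$. Near $\partial D$, we have $wA(\partial_\varphi,\partial_\varphi)\geq c$, so we may solve \eqref{darboux} for the second radial derivative. Hence $u$ is bounded in $C^{2,\beta}(\bar D)$, and so is $G$ by \eqref{structure}. The argument of Lemma \ref{range} then bounds $G$ in every $C^n(\bar D)$.

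Each sequence in $\mathcal S$ thus has a smoothly convergent subsequence. The limit takes values in $B'\times J$ and satisfies \eqref{S2} and $u\geq\psi$. It satisfies \eqref{S1} by Lemmas \ref{angle} and \ref{curvature}, and \eqref{S3} by Lemma \ref{barrier}.
\end{proof}

\section{Proof of Theorem \ref{main}}
\subsection{Existence}
The index of an operator with finite-dimensional kernel and closed range is locally constant, see \cite[Chapter IV, \S5]{kato}. By Lemma \ref{fredholm} and Proposition \ref{compact}, the set $\mathcal S_0\subset\mathcal S$ on which $\Psi'$ has index zero is therefore compact and relatively open in $\Psi^{-1}(0)$. By Proposition \ref{plane}, it has exactly one point with $t=0$. Suppose that it has none with $t=1$.

By compactness, there is a finite-dimensional subspace $Y_0\subset Y$ such that $Y_0+\operatorname{Im}\Psi'=Y$ along $\mathcal S_0$. If $\mathcal U\subset\mathcal X$ is a sufficiently small open neighbourhood of $\mathcal S_0$, then $\mathcal U\cap\Psi^{-1}(0)=\mathcal S_0$, and
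$$W=\mathcal U\cap\Psi^{-1}(Y_0)$$
is a smooth manifold of dimension $\dim Y_0+1$ with boundary $\partial W=W\cap\{t\in\{0,1\}\}$. The map $\Psi:\partial W\to Y_0$ has a single zero, at which it is a local diffeomorphism.

Choose a relatively compact open neighbourhood $W'$ of $\mathcal S_0$ in $W$ such that $\Psi$ maps $W'\cap\partial W$ diffeomorphically onto a neighbourhood of $0$. On the compact set $\overline{W'}\setminus W'$, the map $\Psi$ is bounded away from $0$. By Sard's theorem, $\Psi|_{W'}$ has regular values arbitrarily close to $0$. The preimage of such a value is a compact one-manifold with exactly one boundary point, which is absurd.

Hence there is a point $(1,G)\in\mathcal S$. From now on, we regard $\phi$ as a map into $\Sigma$ by means of $\exp_q$. Then
$$F=\phi+u\,N(\phi)$$
is a smooth isometric immersion with $F(\partial D)\subset\Sigma$, $F(p)=q$ and $dF_p(T)=v$.

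\subsection{Embeddedness}
Let $\tilde h$ be the metric on $\bar D$ pulled back from $\Sigma$ by $\phi$. The outward co-normal of $\phi(\partial D)$ in $\Sigma$ is $w\mu+s\nu$, and the curvature vector of this curve is $-k\mu-A(T,T)\nu$. By \eqref{boundary},
$$k_{\tilde h}=kw+sA(T,T)=w^{-1}\big(k+s\,S(T,T)\big).$$
In case (i), both $s$ and $S(T,T)$ lie in $(-k_0,1]$. In case (ii), both are positive. Thus $k_{\tilde h}>0$, and any two points of $(\bar D,\tilde h)$ are joined by a minimising geodesic.

Let $\tilde d$ be the distance of $\tilde h$ and $f(x)=\max_y\tilde d(x,y)$. We claim that $f\leq\ell/2$. Geodesics starting at $p$ correspond to radial segments in $B'$, so $f(p)\leq\ell/2$. A geodesic of length less than $\pi$ is minimising, because its image in $\Sigma$ is. If $f(x)<\pi$, every point $y$ farthest from $x$ must therefore lie on $\partial D$, as we could otherwise prolong the geodesic from $x$ to $y$. It follows that $f$ omits the interval $(\ell/2,\pi)$ on $\partial D$. By connectedness, $f\leq\ell/2$ on $\partial D$. For any $x$ with $f(x)<\pi$, we now get $f(x)=\tilde d(x,y)\leq f(y)\leq\ell/2$. Connectedness of $\bar D$ proves the claim.

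Consequently, $\phi$ preserves distances and maps $\bar D$ diffeomorphically onto a convex disc in $\Sigma$ of diameter less than $\pi$. In case (ii), $u\geq0$ and the outward normal rays of $\Sigma$ are pairwise disjoint, so $F$ is injective.

In case (i), we have $-1<u<1/k_0$. Let $R=\frac12(1+1/k_0)$, so that $\hat u=u-(R-1)$ satisfies $|\hat u|<R$. Let $\hat\Sigma$ be the parallel surface of $\Sigma$ at distance $R-1$. Since
$$k_0R\leq1+(R-1)\kappa_i\leq R,\qquad-\frac1R\leq\frac{\kappa_i}{1+(R-1)\kappa_i}\leq\frac1R,$$
this surface is complete, its principal curvatures are bounded by $1/R$ in absolute value, and the passage from $\Sigma$ to $\hat\Sigma$ multiplies lengths by at most $R$. We write $F=\hat\phi+\hat uN$, where $\hat\phi$ takes values in $\hat\Sigma$, and rescale so that $R=1$.

Suppose that $F(x)=F(y)$, where $x\neq y$ and $|\hat u(y)|\leq|\hat u(x)|$. There is a geodesic $\gamma$ of $\hat\Sigma$ from $\hat\phi(x)$ to $\hat\phi(y)$ of length $\tau\in(0,\pi)$. Let $Z=\gamma(\tau)-\gamma(0)$ and choose $e=\pm N(\phi(x))$ such that $F(x)=\gamma(0)+|\hat u(x)|e$. We prolong $\gamma$ backwards by a unit semicircle which starts at $\gamma(0)+2e$. Applying \eqref{schur} to both curves gives
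$$|Z|\geq2\sin(\tau/2)>0,\qquad|Z-2e|\geq2\cos(\tau/2).$$
Adding the squares, we find that $2Z\cdot e\leq|Z|^2$. On the other hand, $F(x)=F(y)$ implies
$$\big|Z-|\hat u(x)|e\big|=|\hat u(y)|\leq|\hat u(x)|,$$
and hence $|Z|^2\leq2|\hat u(x)|\,Z\cdot e\leq|\hat u(x)|\,|Z|^2$. This contradicts $|\hat u|<1$. Thus $F$ is an embedding, and Theorem \ref{main} is proved. \qed

\appendix
\section{Spherical caps on small spheres}
\begin{proof}[Proof of Theorem \ref{sharp}(a)]
We may assume that $K_0=1$. The disc is then the cap $\{\theta\leq\theta_0\}$ in the unit sphere, where $\theta$ is the polar angle, $\theta_0<\pi/2$ and $\sin\theta_0=(1+k_0^2)^{-1/2}$. Suppose that $F$ is an isometric immersion with $|F|=R<\sin\theta_0$ on $\partial D$. The function $\rho=\frac12|F|^2$ satisfies $h-\nabla^2\rho=(F\cdot\nu)A$, and so
$$\det(h-\nabla^2\rho)=2\rho-|\nabla\rho|^2.$$
For $\tau\leq1$, let $b_\tau=\frac12(1+\tau^2-2\tau\cos\theta)$. Then
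$$h-\nabla^2b_\tau=(1-\tau\cos\theta)h\geq0,\qquad2b_\tau-|\nabla b_\tau|^2=(1-\tau\cos\theta)^2,\qquad2b_\tau\geq\sin^2\theta.$$
Fix $0<\epsilon<\frac12(\sin^2\theta_0-R^2)$. The minimum of $b_\tau-\rho$ tends to infinity as $\tau\to-\infty$ and is non-positive for $\tau=1$. It therefore equals $\epsilon$ for some $\tau<1$, and it is then attained at an interior point. There, $\rho=b_\tau-\epsilon$, $\nabla\rho=\nabla b_\tau$ and $\nabla^2\rho\leq\nabla^2b_\tau$. We obtain the contradiction
\[(1-\tau\cos\theta)^2\leq\det(h-\nabla^2\rho)=(1-\tau\cos\theta)^2-2\epsilon.\qedhere\]
\end{proof}

\section{Discs with concave boundary}
\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Take the spindle of revolution with Gauss curvature one and equator of length $3$. Rounding off its two vertices, we obtain a smooth closed surface $M$ of positive curvature. Let $\Gamma$ be an arc of the equator of length $2$, with endpoints $x$ and $y$. A neighbourhood of $\Gamma$ is isometric to a neighbourhood of an arc of a great circle in the unit sphere. In the gnomonic chart centred at its midpoint, $\Gamma$ is a segment. For large $j$, let $U_j\subset M$ correspond to the open ellipse with major axis $\Gamma$ and minor axis of length $1/j$.

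The gnomonic chart preserves the sign of the geodesic curvature. Hence $D_j=M\setminus U_j$ is a closed disc with $K>0$ and $k<0$. By the Gauss--Bonnet theorem,
$$\int_{\partial D_j}|k|=2\pi-\operatorname{area}(U_j)<2\pi.$$
The rest of the equator joins $x$ to $y$ in $D_j$ and has length $1$.

Suppose that, for infinitely many $j$, there is an isometric embedding $F_j$ of $D_j$ of class $C^2$ with planar boundary. The curvature of the simple closed plane curve $F_j(\partial D_j)$ is $\varkappa_j=(k^2+A(T,T)^2)^{1/2}>|k|$, and its integral is $2\pi$. Therefore
$$0\leq\int_{\partial D_j}(\varkappa_j-|k|)=\operatorname{area}(U_j)\to0.$$
Take one of the two arcs of $\partial D_j$ from $x$ to $y$ and remove a piece of length $1/10$ at either end. The remaining arc converges smoothly to a geodesic of length $9/5$. Along it, the integral of $|k|$, and thus that of $\varkappa_j$, tends to zero. The Euclidean distance between the images of its endpoints consequently tends to $9/5$, and
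$$\liminf_{j\to\infty}|F_j(x)-F_j(y)|\geq\tfrac85>1.$$
This is impossible, as $F_j$ does not increase distances. Hence $D_j$ has the asserted properties for all large $j$.
\end{proof}

\end{document}
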